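# Which self-adjoint extensions of the Aharonov-Bohm Hamilton operator can a thin solenoid produce?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged particle with a fixed Landé factor $g$ near a smooth solenoid whose radius tends to zero at fixed non-integer flux. The field inside is arbitrary, and no electric potential is used. We determine all self-adjoint operators that arise in the limit. For $|g|<2$ only the regular extension occurs. For $|g|=2$ the limits form a half-line, and we identify those reached in norm. For every $|g|>2$ the whole $U(2)$ family occurs, and a single field can produce independently prescribed extensions for the two spin directions.

## 1 Introduction

A magnetic flux acts on a charged quantum particle even where the field vanishes [1]. Calculations of this Aharonov-Bohm (AB) effect usually replace the solenoid by a line. The Hamilton operator then needs a boundary condition on that line, and the admissible conditions form a four-parameter family, labelled by $U(2)$ [2, 3].

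A magnetic moment influences which condition a real solenoid selects. For Dirac particles and ordinary symmetric flux tubes, Hagen found two special choices [4]. Bordag and Voropaev studied an anomalous moment [5]. Audretsch, Jasper and Skarzhinsky [6] derived the two rotationally invariant parameters $\alpha_0,\alpha_1$ from orthogonality of the radial solutions and realized them with a magnetic moment. Their $g$-factor, however, depends on the radius, the flux and in general the angular momentum.

Borg and Pulé [7] proved norm resolvent convergence for symmetric flux tubes with an adjusted gyromagnetic ratio. In their setting only two one-parameter subfamilies can be reached. Tamura related the limit to zero-energy resonances, with an independent scalar potential at his disposal [8], and also treated the Dirac operator [9]. Recently Salem, Silva and Andrade identified $g=2$ as the binding threshold of the cylindrical shell model in every flux sector [10].

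The $g$-factor belongs to the particle, whereas the field can be designed. We therefore fix $g$ and vary the field. Our first aim is to find every possible limit for $|g|\le2$. Our second and main aim is to show that for any fixed $|g|>2$ nothing is excluded. This covers the extensions with both $\alpha_0$ and $\alpha_1$ nonzero, and those which do not conserve angular momentum. The use of resonances follows [8]. The new step is to create four of them at once, and to steer them independently, with the magnetic field alone.

Section 2 recalls the pure AB case and states the results. Section 3 reduces the problem to the unit disc and settles $|g|<2$. Sections 4 and 5 treat $|g|=2$ and $|g|>2$.

We put $\hbar=2M=e=1$ and omit the free motion along the solenoid. Scalar products are antilinear in the first argument.

## 2 The pure Aharonov-Bohm case and its regular models

Let $(\rho,\theta)$ be polar coordinates, and write
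$$\phi=N+\delta,\quad N\in\mathbb Z,\quad 0<\delta<1,\qquad m=\min(\delta,1-\delta),$$
$$\nu_l=|l-\phi|,\qquad e_l=e^{il\theta}/\sqrt{2\pi}.$$
The pure AB potential is $A^0=\phi\rho^{-2}(-x_2,x_1)$. Let $H_{\min}$ be $(-i\nabla-A^0)^2$ on $C_c^\infty(\mathbb R^2\setminus\{0\})$.

We use the following facts from [2, 3]. Only the channels $l=N,N+1$ are critical. There the radial components of $\psi\in D(H_{\min}^*)$ behave as
$$\psi_l(\rho)=b_l\,\rho^{-\nu_l}+\frac{a_l}{2\nu_l}\,\rho^{\nu_l}+o(\rho^{\nu_l}),\qquad \rho\to0 .$$
The self-adjoint extensions correspond to the two-dimensional subspaces of boundary values $(a,b)\in\mathbb C^2\times\mathbb C^2$ on which $\langle a,b\rangle$ is real. They form a copy of $U(2)$, on which the resolvent is norm continuous. We need three kinds.

- The Friedrichs extension $H_F$ has $b=0$.
- For a Hermitian $2\times2$ matrix $\Lambda$, the extension $H_\Lambda$ has $a=\Lambda b$. These are open and dense in $U(2)$.
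- For a critical $l$ and $0\le\gamma\le\infty$, the extension $H_l^\gamma$ has $b_l=\gamma a_l$, and $b=0$ in the other channel. Here $\gamma=\infty$ means $a_l=0$, and $H_l^0=H_F$.

The parameters $\alpha_0,\alpha_1$ of [6] are positive multiples of $b_N/a_N$ and $b_{N+1}/a_{N+1}$.

For $\lambda>0$ and critical $l$, with $\nu=\nu_l$, put
$$G_l=\frac{2}{\Gamma(\nu)}\Big(\frac\lambda2\Big)^{\nu}K_\nu(\lambda\rho)\,e_l,\qquad M_l=\frac{2\Gamma(1-\nu)}{\Gamma(\nu)}\Big(\frac\lambda2\Big)^{2\nu}.$$
Let $R_F=(H_F+\lambda^2)^{-1}$. The function $R_Ff+\sum b_lG_l$ has $a_l=\langle G_l,f\rangle-M_lb_l$. With $G=(G_N,G_{N+1})$ and $M=\operatorname{diag}(M_N,M_{N+1})$, this gives
$$(H_\Lambda+\lambda^2)^{-1}=R_F+G(\Lambda+M)^{-1}G^*,\qquad (H_l^\gamma+\lambda^2)^{-1}=R_F+\frac{G_lG_l^*}{\gamma^{-1}+M_l},\tag{1}$$
the first formula for large $\lambda$.

By a *solenoid of radius $\varepsilon$* we mean a smooth real vector potential $A$ that equals $A^0$ for $\rho\ge\varepsilon$. Every smooth field $B$ of flux $2\pi\phi$ supported in that disc has such a potential. Put $\Pi=-i\nabla-A$ and $\Pi_\pm=\Pi_1\pm i\Pi_2$. The model of [6] is
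$$H_\kappa(A)=\Pi^2-\kappa B=\tfrac{1+\kappa}2\,\Pi_-\Pi_++\tfrac{1-\kappa}2\,\Pi_+\Pi_- .\tag{2}$$
Our $\kappa$ is called $g$ in [6]. The two spin components of a particle with Landé factor $g$ have $\kappa=\pm g/2$.

A self-adjoint operator is a *strong limit* (*norm limit*) if it is the strong (norm) resolvent limit of $H_\kappa(A_n)$, for fixed $\kappa$ and some solenoids of radii $\varepsilon_n\to0$. Every such limit extends $H_{\min}$, because $H_\kappa(A_n)\psi=H_{\min}\psi$ for $\psi\in D(H_{\min})$ and large $n$. By a diagonal argument, each of the two sets of limits is closed in its own topology.

**Theorem 1.** *Let $|\kappa|<1$. Every solenoid of radius $\varepsilon\le1$ satisfies*
$$\|(H_\kappa(A)+1)^{-1}-(H_F+1)^{-1}\|\le \frac{C\,\varepsilon^{2m}}{1-|\kappa|},$$
*where $C$ depends only on $\phi$.*

**Theorem 2.** *Let $\kappa=1$.*

*(a) The strong limits are exactly the operators $H_N^\gamma$, $0\le\gamma\le\infty$.*

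*(b) If $\phi<0$, all of them are norm limits. If $0<\phi<1$, the only norm limit is $H_N^\infty$. If $\phi>1$, there is no norm limit.*

*(c) The strong limits of the pair $(H_1(A_n),H_{-1}(A_n))$ are exactly $(H_N^\infty,H_F)$ and $(H_F,H_{N+1}^\infty)$.*

Complex conjugation maps $H_\kappa(A)$ to $H_{-\kappa}(-A)$. Hence (a) and (b) hold for $\kappa=-1$ with the channel $N+1$ in place of $N$ and the inequalities applied to $-\phi$.

**Theorem 3.** *Let $|\kappa|>1$, and let $H^+,H^-$ be any two self-adjoint extensions of $H_{\min}$. There are solenoids $A_n$ with radii tending to zero such that*
$$H_{\kappa}(A_n)\to H^+\quad\text{and}\quad H_{-\kappa}(A_n)\to H^-$$
*in the norm resolvent sense. If both extensions are rotationally invariant, the solenoids can be chosen so.*

*If $H^\pm=H_{\Lambda_\pm}$, there is such a solenoid for every small radius $\varepsilon$. The resolvent differences are then $O(\varepsilon^m)$, and $\int|B|$ stays bounded.*

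## 3 The thin solenoid and an equivalent problem on the disc

Fix $\lambda>0$ and let $k=\lambda\varepsilon\le1$. On the unit disc $D$, with radial coordinate $r$, the symbols $\Pi$ and $B$ refer to the rescaled potential $\tilde A(x)=\varepsilon A(\varepsilon x)$. For $u\in H^1(D)$ let $\sum u_le_l$ be its boundary value. Define
$$\mathcal Eu=u(x/\varepsilon)\quad(\rho<\varepsilon),\qquad \mathcal Eu=\sum_l u_l\frac{K_{\nu_l}(\lambda\rho)}{K_{\nu_l}(k)}e_l\quad(\rho>\varepsilon).$$
The quadratic form of $H_\kappa(A)+\lambda^2$ at $\mathcal Eu$ equals
$$Q_k[u]=\int_D\big(|\Pi u|^2-\kappa B|u|^2+k^2|u|^2\big)+\sum_l\mu_l|u_l|^2,\qquad \mu_l=-\frac{kK_{\nu_l}'(k)}{K_{\nu_l}(k)} .$$
Setting $k=0$ and $\mu_l=\nu_l$ defines $Q_0$. We write $Q_0^\kappa$ when the value of $\kappa$ matters. Each of these forms is a compact perturbation of a coercive form on $H^1(D)$. It is therefore invertible if its kernel is trivial, and coercive if it is positive definite.

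The space $H^1(\mathbb R^2)$ is the direct sum of $H_0^1(\rho>\varepsilon)$ and $\mathcal EH^1(D)$, and the two parts are orthogonal for the form of $H_\kappa(A)+\lambda^2$. Whenever $Q_k$ is invertible, it follows that
$$(H_\kappa(A)+\lambda^2)^{-1}=R^D+\mathcal E\,Q_k^{-1}\mathcal E^* .\tag{3}$$
Here $R^D$ is the exterior Dirichlet resolvent, extended by zero.

Next we separate the critical channels. Put
$$Tu=(u_N,u_{N+1}),\qquad S=\operatorname{diag}(\varepsilon^{\delta},\varepsilon^{1-\delta}),\qquad \|u\|_*^2=\int_D|u|^2+\sum_l|u_l|^2 .$$
For $\nu=\nu_l$ and $r\ge1$ we have $K_\nu(kr)/K_\nu(k)\le r^{-\nu}$ and
$$\mu_l-\nu=\frac{kK_{\nu-1}(k)}{K_\nu(k)}=k^2\int_1^\infty r^{1-\nu}\frac{K_\nu(kr)}{K_\nu(k)}\,dr .$$
In a noncritical channel $\nu\ge1+m$. There $\mu_l-\nu\le k^2/2m$, and the squared exterior norm of $K_\nu(\lambda\rho)e_l/K_\nu(k)$ is at most $\varepsilon^2/2m$. In the critical channels we insert
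$$K_\nu(k)=\tfrac12\Gamma(\nu)(k/2)^{-\nu}\big(1+O(k^{2\nu})\big)$$
and note that the norm of $G_l$ on $\rho<\varepsilon$ is $O(\varepsilon^{1-\nu})$. The result is
$$\begin{aligned}\mathcal E&=G^\varepsilon ST+\mathcal E', & \|G^\varepsilon-G\|&\le C\varepsilon^m, & \|\mathcal E'u\|&\le C\varepsilon\|u\|_*,\\ Q_k&=Q_0+T^*SM^\varepsilon ST+Q', & \|M^\varepsilon-M\|&\le C\varepsilon^{2m}, & 0\le Q'[u]&\le C\varepsilon^2\|u\|_*^2 .\end{aligned}\tag{4}$$
The matrix $M^\varepsilon$ is diagonal and positive, and $C$ depends only on $\phi$ and $\lambda$.

Since $\tilde A=A^0$ on the unit circle, integration by parts gives
$$Q_0^{\pm1}[u]=\int_D|\Pi_\pm u|^2+\sum_l\big(\nu_l\pm(l-\phi)\big)|u_l|^2\ \ge0 .\tag{5}$$

**Proof of Theorem 1.** By the diamagnetic and Friedrichs inequalities,
$$Q_0^0[u]\ge\int_D\big|\nabla|u|\big|^2+m\int_{\partial D}|u|^2\ge c\|u\|_*^2,\tag{6}$$
with $c$ independent of $A$. For $0<|\kappa|<1$ we have $Q_0^\kappa=(1-|\kappa|)Q_0^0+|\kappa|Q_0^{\operatorname{sgn}\kappa}$. Thus $Q_k\ge c(1-|\kappa|)\|\cdot\|_*^2$ for all $|\kappa|<1$. By (4), $\|\mathcal Eu\|\le C\varepsilon^m\|u\|_*$, and so
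$$\|\mathcal EQ_k^{-1}\mathcal E^*\|=\sup_u\frac{\|\mathcal Eu\|^2}{Q_k[u]}\le\frac{C\varepsilon^{2m}}{1-|\kappa|}.$$
Formulas (3) and (6) also apply to $H_F$, with $\tilde A=A^0$ and $H^1(D)$ replaced by $\{u\in H^1(D):u/r\in L^2\}$. Hence
$$\|R^D-R_F\|\le C\varepsilon^{2m},\tag{7}$$
and the theorem follows. ∎

## 4 The open parameters at the Dirac value of the moment

In this section $\kappa=1$, and we prove Theorem 2.

*No other strong limits occur.* By (5), every solenoid satisfies
$$Q_k[u]\ge\sum_l(\mu_l+l-\phi)|u_l|^2 .\tag{8}$$
Let $f\in C_c^\infty(\mathbb R^2\setminus\{0\})$ contain finitely many channels. For small $\varepsilon$, the Cauchy-Schwarz inequality gives
$$0\le\langle f,\mathcal EQ_k^{-1}\mathcal E^*f\rangle=\sup_u\frac{|\langle f,\mathcal Eu\rangle|^2}{Q_k[u]}\le\sum_l\frac{|\langle f,K_{\nu_l}(\lambda\rho)e_l\rangle|^2}{K_{\nu_l}(k)^2\,(\mu_l+l-\phi)} .$$
For $l>N$ the term is $O(\varepsilon^{2\nu_l})$. For $l<N$ we have $\mu_l+l-\phi=\mu_l-\nu_l\ge c_l\varepsilon^2$, so the term is $O(\varepsilon^{2\nu_l-2})$ with $\nu_l>1$. The term $l=N$ tends to $|\langle G_N,f\rangle|^2/M_N$.

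By (3) and (7), every weak limit point $R$ of the resolvents therefore satisfies $0\le R-R_F\le M_N^{-1}G_NG_N^*$. This forces
$$R=R_F+c_+G_NG_N^*,\qquad 0\le c_+\le 1/M_N .\tag{9}$$
Comparison with (1) shows that every strong limit is some $H_N^\gamma$. Taking $f$ in the channel $N$, we also find that along the subsequence in question
$$c_+=\lim\varepsilon^{2\delta}\tau,\qquad \tau=\sup_u|u_N|^2/Q_k[u].$$

Suppose that $\varepsilon^{2\delta}\tau\to(\gamma^{-1}+M_N)^{-1}$ for every $\lambda$. Then the resolvents converge weakly to those of $H_N^\gamma$. By the resolvent identity and equicontinuity in $\lambda$, their squares converge weakly too. The convergence is therefore strong.

*Construction of the solenoids.* Take $\tilde A=\nabla^\perp h=(-\partial_2h,\partial_1h)$, where $h$ is smooth and radial, constant near $0$, and equal to $\phi\log r$ near $r=1$ and beyond. Then $\Pi_+=-2ie^{-h}\bar\partial e^h$. Substituting $u=e^{-h}r^Nv(r)e_N$ in (5), we obtain
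$$\frac1\tau=\mu_N-\delta+d,\qquad d=\inf_{v(1)=1}\int_0^1\big(|v'|^2+k^2|v|^2\big)w\,dr,\qquad w=r^{2N+1}e^{-2h}.$$
Since $\mu_N-\delta=\varepsilon^{2\delta}(M_N+o(1))$, we need
$$\varepsilon^{-2\delta}d\to1/\gamma .\tag{10}$$
Fix one admissible function $h_0$ and two smooth functions $0\le\chi_1,\chi_2\le1$. The first is $1$ for $r\le\frac12$ and $0$ for $r\ge\frac23$. The second is nonzero with compact support in $(\frac23,1)$. Let $0<\gamma<\infty$. The endpoints then follow because the sets of limits are closed.

For arbitrary $\phi$, take $h=h_0-\varepsilon^{-1}\chi_1+L\chi_2$. For small $\varepsilon$ we can choose $L\ge0$ so that
$$\Omega:=\int_{2/3}^1\frac{dr}w=\gamma\varepsilon^{-2\delta}.$$
The trial function that vanishes for $r\le\frac23$ and has $v'=1/(\Omega w)$ beyond gives $d\le\Omega^{-1}+Ck^2$.

For a lower bound, note that the interval $[\frac14,\frac12]$ contributes at least $ck^2e^{2/\varepsilon}|v(\frac12)|^2$. The interval $[\frac12,1]$ contributes at least $|1-v(\frac12)|^2/(\Omega+C)$. Minimizing over $v(\frac12)$ gives
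$$d\ge\big(\Omega+C+Ck^{-2}e^{-2/\varepsilon}\big)^{-1}.$$
Thus (10) holds for every $\lambda$, which proves (a).

*Convergence in norm.* Suppose that (10) holds together with
$$\|u\|_*^2\le C\varepsilon^{-2\delta}Q_k[u].\tag{11}$$
By (8), $|u_{N+1}|^2\le CQ_k[u]$ and $\varepsilon^{2\delta}|u_N|^2\le CQ_k[u]$. Then (4) yields
$$\|\mathcal Eu-\varepsilon^\delta u_NG_N^\varepsilon\|^2\le C\varepsilon^{2-2\delta}Q_k[u].$$
Consequently $\mathcal EQ_k^{-1}\mathcal E^*=\varepsilon^{2\delta}\tau\,G_NG_N^*+o(1)$ in norm, and the limit is a norm limit.

For $h=h_0$, the kernel of $Q_0$ consists by (5) of the functions $e^{-h_0}\Phi(z)$, where $\Phi$ is holomorphic in $D$ and has no Taylor coefficients of order above $N$.

If $0<\phi<1$, we keep $h=h_0$. The kernel is spanned by $e^{-h_0}$, which has $u_N\ne0$. So $Q_0[u]+|u_N|^2$ is coercive, and (11) follows. The trial function $v=1$ gives $d=O(\varepsilon^2)$, which is (10) with $\gamma=\infty$.

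If $\phi<0$, the kernel is trivial, so $Q_0$ is coercive for $h_0$. Take $h=h_0+L\chi_1$, with $L\ge0$ now determined by
$$\Omega:=\int_0^1\frac{dr}w=\gamma\varepsilon^{-2\delta}.$$
The integral is finite because $N\le-1$, and $e^{2L}\le C\Omega$. The substitution $u=e^{-L\chi_1}u^0$ preserves boundary values. In (5) it gives
$$Q_0[u]\ge ce^{-2L}\|u^0\|_*^2\ge ce^{-2L}\|u\|_*^2,$$
which implies (11). Since $N\le-1$, every admissible $v$ vanishes at $0$, and so $d\ge1/\Omega$. The trial function with $v'=1/(\Omega w)$ has $Q_0[u]=1/\Omega$. The last inequality then gives $d\le(1+C\varepsilon^{2-2\delta})/\Omega$, and (10) follows.

*No other norm limits occur.* Let $\phi>0$ and let $H$ be a norm limit. We use the Aharonov-Casher solution [11]. Write $A_n=\nabla^\perp h_n+\nabla\beta_n$, where $h_n=(2\pi)^{-1}\log|\cdot|*B_n$. Then $\psi_n=\mathrm{const}\cdot e^{i\beta_n-h_n}$ solves $\Pi_+\psi_n=0$. The function $\Phi_n=\rho^\phi\psi_n$ is holomorphic and bounded for $|z|>\varepsilon_n$.

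Fix a radial cutoff $\zeta$ equal to $1$ on $D$, and normalize $\|\zeta\psi_n\|=1$. By the maximum principle and Montel's theorem, a subsequence of $\Phi_n$ converges locally uniformly off the origin to some $\Phi$, holomorphic for $z\neq0$ and at infinity. Fatou's lemma gives $\rho^{-\phi}\Phi\in L^2(D)$. Its Laurent series shows that $\Phi$ is a constant $c$, with $c=0$ if $\phi>1$. Hence $\zeta\psi_n\rightharpoonup c\zeta\rho^{-\phi}$.

The functions $f_n=H_1(A_n)\zeta\psi_n$ are supported where $\nabla\zeta\ne0$ and converge in $L^2$. Norm resolvent convergence gives
$$\zeta\psi_n=(H+1)^{-1}(\zeta\psi_n+f_n)+o(1).$$
On functions supported in a fixed disc, $(H+1)^{-1}$ is compact. Indeed, it differs from $R_F$ by rank at most one, and the Friedrichs form domain embeds in $H^1$. So $\zeta\psi_n$ converges in norm to an element of $D(H)$.

It follows that $c\ne0$ and $\phi<1$. The limit $c\zeta\rho^{-\delta}$ has $a_N=0$ and $b_N\neq0$, so $H=H_N^\infty$. This proves (b).

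*Both spin directions.* Along a common subsequence, let the resolvents for $\kappa=\pm1$ converge weakly to $R_\pm$. Then $R_+$ has the form (9), and likewise $R_-=R_F+c_-G_{N+1}G_{N+1}^*$.

Let $f\in C_c^\infty(\mathbb R^2\setminus\{0\})$ lie in the channel $N$. The identity $\Pi_+H_1=H_{-1}\Pi_+$ gives $\Pi_+R_+f=R_-\Pi_+f$ away from the origin. We compare the coefficients of $\rho^{\delta-1}e_{N+1}$. In the channel $N$ we have $\Pi_+=-ie^{i\theta}(\partial_\rho+\delta/\rho)$, so the left coefficient is $-i(1-c_+M_N)\langle G_N,f\rangle$. The recurrence for $K_\nu$ gives $\Pi_-G_{N+1}=iM_{N+1}G_N$, so the right coefficient is $-ic_-M_{N+1}\langle G_N,f\rangle$. Therefore
$$c_+M_N+c_-M_{N+1}=1.\tag{12}$$

If both components have strong limits, each term in (12) has the form $M_l/(\gamma^{-1}+M_l)$. This is strictly increasing in $\lambda$ unless $\gamma$ is $0$ or $\infty$. Hence one parameter is $0$ and the other is $\infty$.

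Conversely, by (a) the first component can be made to converge to either $H_N^\infty$ or $H_F$. Then (12) fixes $c_-$ for every $\lambda$, and the second component converges strongly as well. This proves (c), which shows that Hagen's two alternatives [4] are the only ones for arbitrary fields. ∎

## 5 The open parameters for an anomalous moment

We now prove Theorem 3 and may assume $\kappa>1$. A channel is a pair $(l,\sigma)$, where $\sigma=\pm1$ refers to $H_{\sigma\kappa}$. There are four critical channels.

For a rotationally symmetric solenoid put $t=\log r$, and let $\omega(t)=r\tilde A_\theta$ be the enclosed flux. The zero-energy equation is
$$\psi''=\big[(l-\omega)^2-\sigma\kappa\omega'\big]\psi .\tag{13}$$
With $y=\psi'+\sigma\kappa\omega\psi$ it becomes
$$\begin{pmatrix}\psi\\y\end{pmatrix}'=X(\omega)\begin{pmatrix}\psi\\y\end{pmatrix},\qquad X(\omega)=\begin{pmatrix}-\sigma\kappa\omega&1\\(l-\omega)^2-\kappa^2\omega^2&\sigma\kappa\omega\end{pmatrix}.$$
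We use profiles with $\omega=0$ far to the left and $\omega=\phi$ far to the right. The *regular* solution is $e^{|l|t}$ on the left, and the *decaying* solution is a multiple of $e^{-\nu_lt}$ on the right.

Call a channel *resonant* if these two solutions are proportional. For a solenoid of radius $1$, the resonant solutions span the kernels of $Q_0^{\pm\kappa}$. In particular there are finitely many of them.

We regard $\omega$ as a control. The next proof uses the Lie saturate technique of Jurdjevic and Kupka [12].

**Lemma 1.** *Consider smooth functions $\omega$ on compact intervals of any length, with prescribed constant values near the two ends. Their transfer matrices in the four critical channels form a dense subset of $SL(2,\mathbb R)^4$.*

*Proof.* The transfer matrices depend continuously on $\omega\in L^2$. It therefore suffices to treat piecewise constant $\omega$ without end conditions. Let $\mathcal G$ be the closure of the resulting semigroup, and put
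$$\mathcal C=\{Y\in\mathfrak{sl}(2,\mathbb R)^4:\ e^{sY}\in\mathcal G\text{ for all }s\ge0\}.$$
By the Lie product and commutator formulas, $\mathcal C$ is a closed convex cone and $\mathfrak h=\mathcal C\cap(-\mathcal C)$ is a Lie algebra.

Let $E_+$ and $E_-$ be the upper and lower matrix units, and $E_0=\operatorname{diag}(1,-1)$. Regarding $l$ and $\sigma$ as functions on the set of four channels, we have
$$X(\omega)=X_0+\omega X_1-(\kappa^2-1)\omega^2E_-,$$
$$X_0=E_++l^2E_-,\qquad X_1=-\sigma\kappa E_0-2lE_- .$$
Each $X(\omega)$ lies in $\mathcal C$. Divide by $\omega^2$ and let $\omega\to\infty$. Because $\kappa>1$, this gives $-E_-\in\mathcal C$. Hence $Y=X(\omega)-\xi E_-\in\mathcal C$ for all $\xi\ge0$.

The components of $Y$ are traceless with determinant $\xi-(l-\omega)^2$. For large $\xi$ these determinants are positive, so the group $e^{sY}$ is bounded. There are then $s_n\to\infty$ with $e^{s_nY}\to1$, and $e^{-sY}=\lim e^{(s_n-s)Y}\in\mathcal G$. Thus $Y\in\mathfrak h$. Varying $\xi$ and $\omega$, we find $E_-,X_0,X_1\in\mathfrak h$.

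For any function $f(l,\sigma)$,
$$[X_0,fE_-]=fE_0,\qquad [X_1,fE_-]=2\kappa\sigma fE_-,\qquad [E_0,X_1]=4lE_- .$$
So $\mathfrak h$ contains $fE_-$ for $f=1,\sigma,l,\sigma l$. These span all functions on the four channels. Then $\mathfrak h$ contains every $fE_0$. Since $[fE_0,X_0]=2fE_+-2fl^2E_-$, it also contains every $fE_+$. Hence $\mathfrak h$ is the whole Lie algebra, and $\mathcal G$ is the whole group. ∎

To make the resonances exact and adjustable, we need the first variation $\dot Q$ of $Q_0^{\sigma\kappa}$ under $\tilde A\to\tilde A+\nabla^\perp\eta$. Here $\eta$ is real and smooth, with compact support in a field-free annulus. The total flux is unchanged, and $\Pi_\pm$ is replaced by $e^{\mp\eta}\Pi_\pm e^{\pm\eta}$.

Let $u,v$ solve the zero-energy equation in the annulus. There they are annihilated by both $\Pi_-\Pi_+$ and $\Pi_+\Pi_-$. From (2) and one integration by parts,
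$$\dot Q(u,v)=-\int\eta\,\Big[(\sigma\kappa+1)\,\overline{\Pi_+u}\;\Pi_+v+(\sigma\kappa-1)\,\overline{\Pi_-u}\;\Pi_-v\Big].$$

Suppose that $\omega=\frac14$ on the annulus, a value chosen only because $2\omega\notin\mathbb Z$. Let $t_0$ be its outer edge, and put $n_l=l-\frac14$. There the decaying solutions are
$$\psi_l^\sigma=p_l^\sigma e^{n_l(t-t_0)}+q_l^\sigma e^{-n_l(t-t_0)}$$
with real coefficients. The operator $\Pi_+$ annihilates the first term and $\Pi_-$ the second. We obtain
$$\dot Q(\psi_l^\sigma e_l,\psi_j^\sigma e_j)=-\frac{2n_ln_j}{\pi}\iint\eta\,e^{i(j-l)\theta}\,F_{lj}^\sigma(t)\,dt\,d\theta,\tag{14}$$
where
$$F_{lj}^\sigma=(\sigma\kappa+1)\,q_l^\sigma q_j^\sigma\,e^{-(n_l+n_j)(t-t_0)}+(\sigma\kappa-1)\,p_l^\sigma p_j^\sigma\,e^{(n_l+n_j)(t-t_0)} .$$

For radial $\eta$, the same quantity governs the motion of the decaying solution at the inner edge of $\operatorname{supp}\eta$. Let $U$ be the bracket in (13). Then $(\psi\dot\psi'-\psi'\dot\psi)'=\dot U\psi^2$, and $\dot\psi=0$ beyond the support. At the inner edge, therefore,
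$$\psi\dot\psi'-\psi'\dot\psi=-\dot Q(\psi e_l,\psi e_l).\tag{15}$$

**Lemma 2.** *There is a rotationally symmetric solenoid $\tilde A_*$ of radius $1$ with the following properties.*

*(i) Its resonant channels are exactly the four critical ones.*

*(ii) As $\eta$ varies, the matrices $\dot Q(\psi_l^\sigma e_l,\psi_j^\sigma e_j)$, with $l,j\in\{N,N+1\}$ and $\sigma=\pm$, run through all pairs of Hermitian $2\times2$ matrices. Radial $\eta$ give all diagonal pairs.*

*Proof.* We build $\omega$ from right to left. It consists of a half-line with $\omega=\phi$, an outer segment, a plateau $\omega=\frac14$, an inner segment, and a half-line with $\omega=0$. We translate $t$ so that $\omega=\phi$ for $t\ge-1$. The plateau is divided into three intervals $I_1<I_2<I_3$.

The group $SL(2,\mathbb R)$ is transitive on nonzero vectors. By Lemma 1 we can therefore choose the outer segment so that, in all four critical channels, $p_l^\sigma$ and $q_l^\sigma$ are as close to $1$ as we wish. If they all equal $1$, the coefficients of $F_{lj}^+$ and $F_{lj}^-$ have the determinant
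$$\det\begin{pmatrix}\kappa+1&\kappa-1\\1-\kappa&-\kappa-1\end{pmatrix}=-4\kappa\ne0 .$$
Moreover $n_l+n_j\neq0$, and the exponents $\pm2n_l$, $l\in\mathbb Z$, are all distinct. We may thus fix the outer segment so that the following hold on every subinterval of the plateau:

1. The four critical functions $F_{ll}^\sigma$ are linearly independent.
2. No $F_{ll}^\sigma$ with noncritical $l$ lies in their span.
3. The two functions $F_{N,N+1}^\pm$ are linearly independent.

For property 2 note that $F_{ll}^\sigma\neq0$, since $\kappa\ne1$ and $(p_l^\sigma,q_l^\sigma)\ne(0,0)$.

First take radial $\eta$ supported in $I_1$. Consider the directions of the vectors $(\psi,y)$ of the four critical decaying solutions at the left end of $I_1$. By (14), (15) and property 1, the map from $\eta$ to these directions is a submersion at $\eta=0$. Its image contains an open set in $(\mathbb RP^1)^4$. By Lemma 1, some inner segment carries the four regular directions into this set. Choosing $\eta$ to match makes all four critical channels resonant. The decaying solutions on $I_2\cup I_3$ are unchanged.

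Finitely many other channels may now be resonant. To remove them, take radial $\eta$ supported in $I_2$, and let $W_l^\sigma(\eta)$ be the Wronskian of the regular and the decaying solution. In a resonant channel, (14) and (15) show that $dW_l^\sigma(0)$ is a nonzero multiple of $\eta\mapsto\int\eta F_{ll}^\sigma dt$.

By properties 1 and 2, there is a direction $\eta_0$ on which the four critical differentials vanish while none of the finitely many unwanted ones does. The implicit function theorem gives a curve $\eta(s)=s\eta_0+O(s^2)$ along which the four critical Wronskians stay zero. For small $s\ne0$ the unwanted resonances have disappeared.

No new resonance appears for small $s$. Indeed, $Q_0^{\pm\kappa}$ is invertible on the closed span of the previously nonresonant channels, and a small radial perturbation preserves both that span and invertibility. This proves (i).

Finally take $\eta$ supported in $I_3$, where (14) and properties 1 and 3 still hold. Radial $\eta$ change only the diagonal entries, and by property 1 they give all values. The choice $\eta=\operatorname{Re}(f(t)e^{-i\theta})$, with complex $f$, changes only the off-diagonal entries. These are nonzero multiples of $\int fF_{N,N+1}^\pm dt$, and by property 3 they take all pairs of complex values. This proves (ii). ∎

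**Proof of Theorem 3.** Choose $\eta_1,\dots,\eta_8$, the first four radial, whose images in Lemma 2(ii) form a basis. For small $s\in\mathbb R^8$ put
$$\tilde A(s)=\tilde A_*+\nabla^\perp\sum_i s_i\eta_i .$$
We suppress the spin index for the moment.

At $s=0$, the map $T$ sends $\ker Q_0$ bijectively onto $\mathbb C^2$. Hence $H^1(D)=V\dotplus\ker Q_0$ with $V=\ker T$, and the restriction $Q_0|_V$ is invertible. By (4), $Q_k|_V$ then has a uniformly bounded inverse for small $s$ and $k\geq0$.

For $\xi\in\mathbb C^2$, let $P_k\xi$ be the unique $u$ with $Tu=\xi$ and $Q_k(v,u)=0$ for all $v\in V$. Define the Hermitian matrix $\Sigma_k(s)=P_k^*Q_kP_k$. Whenever it is invertible,
$$Q_k^{-1}=(Q_k|_V)^{-1}+P_k\,\Sigma_k^{-1}P_k^* .\tag{16}$$
The term $T^*SM^\varepsilon ST$ in (4) does not affect $P_k$. Therefore, uniformly for small $s$,
$$\Sigma_k(s)=\Sigma_0(s)+SM^\varepsilon S+O(\varepsilon^2).\tag{17}$$

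At $s=0$ the range of $P_0$ is $\ker Q_0$. So $\Sigma_0(0)=0$, and the derivative of $\Sigma_0$ there is $P_0^*\dot QP_0$. By Lemma 2(ii), the smooth map $s\mapsto(\Sigma_0^+(s),\Sigma_0^-(s))$ is a local diffeomorphism at $0$. Given $\Lambda_\pm$, there is thus for each small $\varepsilon$ a parameter $s(\varepsilon)=O(\varepsilon^{2m})$ with
$$\Sigma_0^\pm(s(\varepsilon))=S\Lambda_\pm S .$$
If both $\Lambda_\pm$ are diagonal, only the radial perturbations are needed. We take the solenoid
$$A(x)=\varepsilon^{-1}\tilde A(s(\varepsilon))(x/\varepsilon).$$
Its absolute flux $\int|B|$ is bounded, since that integral is scale invariant.

Fix $\lambda$ so large that $\Lambda_\pm+M>0$. Since $\|S^{-1}\|=\varepsilon^{m-1}$, equations (4) and (17) give
$$S^{-1}\Sigma_k^\pm S^{-1}=\Lambda_\pm+M+O(\varepsilon^{2m}),$$
$$\mathcal EP_kS^{-1}=G+O(\varepsilon^m),\qquad \mathcal E(Q_k|_V)^{-1}\mathcal E^*=O(\varepsilon^2).$$
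Inserting (16) into (3) and using (7), we obtain in operator norm
$$(H_{\pm\kappa}(A)+\lambda^2)^{-1}=R_F+G(\Lambda_\pm+M)^{-1}G^*+O(\varepsilon^m).$$
By (1), the leading part is $(H_{\Lambda_\pm}+\lambda^2)^{-1}$. The resolvent identity carries the estimate to every nonreal spectral parameter.

The pairs $(H_{\Lambda_+},H_{\Lambda_-})$ are dense among all pairs of extensions, and the diagonal ones are dense among the rotationally invariant pairs. A diagonal argument completes the proof. ∎

## 6 Conclusion

For a particle with a given magnetic moment, the boundary conditions that a thin solenoid can produce are now completely determined. Below the Dirac value the interior of the solenoid has no influence on the limit. At the Dirac value one nonnegative parameter survives for a single spin component, and only two alternatives remain when both components converge. Above it, however small the anomaly, all four parameters of each spin component can be set independently by the field. Neither a radius-dependent $g$-factor nor an electric potential is required.

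The fields in Theorem 3 are finely tuned, and our proof gives no bound on their strength as $|g|\to2$. They must in general change sign. If $\kappa B\le0$ everywhere, then $Q_0^\kappa\ge Q_0^0$, and the proof of Theorem 1 forces the limit $H_F$ for that spin direction. An anomalous moment also binds states to the flux tube [13], and resolvent convergence does not exclude levels that escape to $-\infty$ as the radius shrinks. We have not determined which extensions a single spin component can reach with fields of one sign.
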